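\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hg}{\mathrm{H}}
\newcommand{\Dgm}{\mathrm{Dgm}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{im}

\title{Critical Sobolev Bounds for Persistence Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function of $n$ variables with $k$ derivatives in $L^p$ has $O(\delta^{-n/k})$ bars longer than $\delta$ in its barcode, provided that $kp>n$. At the critical exponent $kp=n$ with $p>1$, the Sobolev norm no longer controls the uniform norm, so the usual approach through polynomial approximation and bottleneck stability breaks down. In this paper we treat this case for compactly supported functions on $\R^n$. In degrees $0$ and $n-1$ no bound is possible. In every degree in between, we prove that there are $O(\delta^{-n/k}\log^{n/k-1}(1/\delta))$ bars longer than $\delta$, and we show that for every $k\geq 3$ this power of the logarithm is needed. We apply the result to total persistence, Wasserstein stability and the coarse Betti numbers of nodal sets.
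\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The persistence diagram of a function records its oscillations, and a basic question is how many large oscillations a given amount of smoothness allows. Bounds of this kind underlie Wasserstein stability and the coarse versions of the theorems of Courant and B\'ezout. The most general one is due to Buhovsky, Payette, Polterovich, Polterovich, Shelukhin and Stojisavljevi\'c.

\begin{theorem}[\cite{coarse}]\label{thm:known}
Let $s$ be a section of a Euclidean vector bundle over a compact Riemannian $n$-manifold $M$, and let $kp>n$. The number of bars of $|s|$ longer than $\delta$ is at most
$$C\left(\|s\|_{W^{k,p}}/\delta\right)^{n/k}+\dim \Hg_*(M),$$
where $C$ does not depend on $s$ or $\delta$.
\end{theorem}

Here we study the case $kp=n$, which this theorem leaves open. It is the one exponent for which the norm, like the barcode, is invariant under dilations of the domain. The difficulty is that for $p>1$ a function of arbitrarily small critical norm can have arbitrarily many tall spikes. Each spike adds a long bar in degree $0$ or $n-1$, and each one spoils any uniform approximation by polynomials. The question is therefore whether the bound survives in the \emph{intermediate degrees} $1\leq j\leq n-2$. We show that it does not, and that it fails by exactly a power of a logarithm. We write $N_j(f,\delta)$ for the number of bars of $f$ in degree $j$ which are longer than $\delta$.

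\begin{theorem}\label{thm:main}
Let $n\geq3$ and $1\leq k<n$, and set $p=n/k$. Let $s\in C_c^\infty(\R^n,\R^l)$, and let $f$ be $|s|$, $-|s|$ or, if $l=1$, $s$ itself. Then for $1\leq j\leq n-2$ and all $\delta>0$,
$$N_j(f,\delta)\leq C\left(\frac{\|D^ks\|_p}{\delta}\right)^{p}\log^{p-1}\left(e+\frac{\|D^ks\|_p}{\delta}\right),$$
where $C$ depends only on $n$, $k$ and $l$. As $\|D^ks\|_p/\delta\to\infty$, the bound is attained up to a constant factor by real functions $f=s$ in every intermediate degree if $k\geq4$, and in degrees $1$ and $n-2$ if $k=3$.
\end{theorem}

The proof gives up uniform approximation. A long bar in an intermediate degree is witnessed by two linked cycles of positive dimension, and a spike which carries little energy cannot link anything. This lets us compare $f$ with a piecewise polynomial function which is only close to its local averages. A wider spike can still puncture a thin sheet of a sublevel set, and this is where the logarithm comes from.

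The main results are:
\begin{enumerate}
\item A comparison result for intermediate degrees which does not involve the uniform norm (Proposition~\ref{prop:compare}), and the upper bound that follows from it (Theorem~\ref{thm:upper}).
\item A matching lower bound, which shows that Theorem~\ref{thm:known} is false for $kp=n$ even in intermediate degrees (Proposition~\ref{prop:lower}).
\item Sharp consequences for total persistence, Wasserstein distances and nodal sets (Section~\ref{sec:consequences}).
\end{enumerate}
We work on $\R^n$ and do not treat general manifolds. The cases in which we do not claim that the logarithm is needed are listed in Remark~\ref{rem:range}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n$, $k$, $p$ and $s$ are as in Theorem~\ref{thm:main}. We write $f=\Phi\circ s$, where $\Phi(v)$ is $|v|$, $-|v|$ or $v$, and we extend $s$ by zero to $S^n=\R^n\cup\{\infty\}$. The notation $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $n$, $k$ and $l$. The average over a set $E$ is denoted by $\avg_E$.

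Homology is taken over a fixed field $\mathbb F$. As $f$ is continuous on $S^n$, the persistence module $\Hg_j(\{f\leq t\})$ has a persistence diagram $\Dgm_j(f)$, see \cite{structure}. We call a point $(b,d)$ of the diagram a \emph{bar} of length $d-b$. The rank of $\Hg_j(\{f\leq t\})\to\Hg_j(\{f\leq t'\})$ is at most the number of bars with $b\leq t$ and $d\geq t'$.

All other persistence modules in this paper are finite dimensional, vanish for very negative parameters and change only finitely often. They can be viewed as finitely generated graded modules over a polynomial ring in one variable \cite{zomorodian}. The number $\beta(V)$ of intervals in such a module $V$ is its minimal number of homogeneous generators. Since the ring is a principal ideal domain, $\beta$ does not increase on passing to a submodule or a quotient. Hence
\begin{equation}\label{eq:exact}
\beta(V)\leq\beta(V')+\beta(V'')\qquad\text{whenever } V'\to V\to V''\text{ is exact.}
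\end{equation}

The Sobolev inequality gives $\|\nabla s\|_n\lesssim\|D^ks\|_p$. We call $\|\nabla s\|_{L^n(B)}$ the \emph{energy} of a ball $B$. The energy does not bound the oscillation of $s$ on $B$, but it does bound the oscillation on a typical sphere. This is a classical observation from the theory of quasiconformal maps \cite{gehring}.

\begin{lemma}\label{lem:sphere}
Let $B'\subset B$ be open balls whose radii have ratio at least $1/6$. There is a sphere in $B'$, concentric with $B'$, on which $|s-\avg_Bs|\lesssim\|\nabla s\|_{L^n(B)}$.
\end{lemma}
\begin{proof}
By scaling we may assume that $B'$ has radius $1$. Let $\eta$ be the energy of $B$. The Poincar\'e inequality gives $\int_B|s-\avg_Bs|\lesssim\eta$. By Chebyshev's inequality, some concentric sphere $\Sigma$ with radius in $(1/2,1)$ satisfies both $\int_\Sigma|s-\avg_Bs|\lesssim\eta$ and $\int_\Sigma|\nabla s|^n\lesssim\eta^n$. As $n>\dim\Sigma$, Morrey's inequality bounds the oscillation of $s$ on $\Sigma$ by a multiple of $\eta$.
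\end{proof}

\section{Existing bounds and their limitations}\label{sec:existing}
Bounds on the average topology of level sets go back to Kronrod \cite{kronrod}. Yomdin \cite{yomdin} obtained them from uniform norms of higher derivatives by approximating with polynomials on small cubes. For persistence diagrams, the Lipschitz case is due to Cohen-Steiner, Edelsbrunner, Harer and Mileyko \cite{lipschitz}, and the case of $W^{2,2}$ functions on surfaces to \cite{sodin,pps}. Theorem~\ref{thm:known} is proved by a multiscale version of Yomdin's method, with the cubes glued together by the Mayer--Vietoris sequence. We will use both of these ingredients. In all of these results the norm dominates the uniform norm. We now show what goes wrong when it does not.

\subsection{The extreme degrees}
Our examples are built from the logarithmic spikes of Moser \cite{moser}.

\begin{lemma}\label{lem:spike}
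If $\Lambda=\log(R/r)\geq1$, there is a smooth, radial, nonincreasing function $\varphi:\R^n\to[0,2]$ which equals $2$ for $|x|\leq r$, vanishes for $|x|\geq R$, and satisfies $\|D^k\varphi\|_p^p\lesssim\Lambda^{1-p}$.
\end{lemma}
\begin{proof}
Fix a smooth nondecreasing $\theta$ which is $0$ on $(-\infty,0]$ and $2$ on $[1,\infty)$, and set $\varphi(x)=\theta(\Lambda^{-1}\log(R/|x|))$. Then $D^k\varphi$ is supported in $r\leq|x|\leq R$, where $|D^k\varphi|\lesssim\Lambda^{-1}|x|^{-k}$. The bound follows because $kp=n$.
\end{proof}

Since $p>1$, a sum of $N$ disjoint spikes can have arbitrarily small norm. It has $N-1$ bars of length $2$ in degree $n-1$, and its negative has $N-1$ such bars in degree $0$. So there is no bound in these two degrees.

\subsection{The intermediate degrees}
To obtain bars in other degrees, we place the spikes along the floor of a narrow valley.

\begin{prop}\label{prop:lower}
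Let $1\leq j\leq n-2$, and suppose that either
\begin{enumerate}
\item[(i)] $f=s$ is real and $\max\{j+1,n-j\}>2p$, or
\item[(ii)] $f=|s|$, $l\geq n-j$ and $j+1>p$.
\end{enumerate}
Then for all large $A$ there is an $s$ with $\|D^ks\|_p\leq A$ and $N_j(f,1)\gtrsim A^p\log^{p-1}A$.
\end{prop}
\begin{proof}
In case (i) let $m=\max\{j+1,n-j\}$, and in case (ii) let $m=j+1$. Then $2\leq m\leq n-1$, and we write $x=(y,z)\in\R^m\times\R^{n-m}$. Fix a smooth cutoff $\chi:\R^n\to[0,1]$ which equals $1$ on $[-1,1]^n$. For large $H$ let $N=\lceil H^p\log^{p-1}H\rceil$. Choose points $y_0,\dots,y_N\in[-1,1]^m$ at mutual distances at least $3R$, where $R$ is a small constant times $N^{-1/m}$. Put $\psi(x)=\sum_i\varphi(x-(y_i,0))$, and define
$$s=H\chi|z|^2+\psi\ \text{ with } r=\sqrt{2/H}\ \text{ in case (i)},\qquad s=(H\chi z,\psi,0,\dots,0)\ \text{ with } r=2/H\ \text{ in case (ii)}.$$
The hypothesis on $m$ makes $R/r$ larger than a positive power of $H$, so $\Lambda\gtrsim\log H$. The spikes have disjoint supports, and so $\|D^ks\|_p^p\lesssim H^p+N\log^{1-p}H\lesssim H^p$.

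For $1\leq i\leq N$ consider the spheres
$$\Sigma_i=\{|y-y_i|=R,\ z=0\},\qquad T_i=\partial\left([y_0,y_i]\times\{|z|\leq1\}\right),$$
of dimensions $m-1$ and $n-m$. We have $f=0$ on $\Sigma_i$. We also have $f\geq2$ on $T_i$, because of the spikes where $|z|\leq r$ and because of the first term where $|z|\geq r$. The sphere $T_i$ meets the plane $z=0$ only at $y_0$ and $y_i$, and it does so transversally. Hence the linking number of $\Sigma_i$ with $T_{i'}$ is $\pm1$ if $i=i'$, and is $0$ otherwise.

It follows that the $\Sigma_i$ are independent in $\Hg_{m-1}(\{f\leq3/2\})$, and that the $T_i$ are independent in $\Hg_{n-m}(\{-f\leq-1/2\})$. So $f$ has at least $N$ bars of length at least $3/2$ in degree $m-1$, and the same is true of $-f$ in degree $n-m$. If $j=m-1$ we use $s$. Otherwise we are in case (i) with $j=n-m$, and we use $-s$. Finally, take $H$ to be a small multiple of $A$.
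\end{proof}

\begin{remark}\label{rem:range}
If $k\geq4$ then $2p\leq n/2$, and (i) holds in every intermediate degree. If $k=3$ then $n\geq4$, and (i) holds for $j=1$ and $j=n-2$. This proves the sharpness statement in Theorem~\ref{thm:main}. By (ii), the logarithm is also needed for $k=2$ when $l\geq2$ and $j=n-2$. We do not claim that it is needed in the cases not covered by Proposition~\ref{prop:lower}. For real functions these are $k\leq2$, and $k=3$ with $\max\{j+1,n-j\}\leq2n/3$.
\end{remark}

\section{The Critical Sobolev Bound}\label{sec:upper}
We fix an intermediate degree $j$. The proof has three steps. We introduce a class of piecewise polynomial functions whose bars can be counted one cell at a time. We then show that $f$ has no more long bars than any such function which follows the local averages of $s$. Finally, we construct one with few bars.

\subsection{Mosaics}
A dyadic cube $Q$ of \emph{generation} $g\in\Z$ is a closed cube of the grid $2^{-g}\Z^n$. Its side length is $\ell(Q)=2^{-g}$.

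\begin{definition}
A \emph{mosaic} $F$ of generation $g$ assigns a polynomial map $F_Q:\R^n\to\R^l$ of degree less than $k$ to each dyadic cube $Q$ of generation $g$, with $F_Q=0$ for all but finitely many $Q$. Let $Z_t^Q=\{x\in Q\mid\Phi(F_Q(x))\leq t\}$, and let $Z_t(F)$ be the closure of $\bigcup_QZ_t^Q$ in $S^n$. We write $\beta_j(F)$ for the number of intervals in the module $\Hg_j(Z_t(F))$.
\end{definition}

A mosaic can be regarded as a mosaic of any later generation without changing $Z_t(F)$. We \emph{paint} a cube by replacing its polynomial. A \emph{box} is a rectangular union of cubes of one generation.

\begin{lemma}\label{lem:paint}
Let $F$ be a mosaic of generation $g$.
\begin{enumerate}
\item[(i)] Painting one cube of generation $g$ changes $\beta_j(F)$ by $O(1)$.
\item[(ii)] Let $B$ be a box of generation $g$, and suppose that all cubes which meet $B$ carry the same constant. Then painting all the cubes in $B$ with one new constant does not change $\beta_j(F)$.
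\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Q$ be the cube, and let $U_t$ be the closure of the union of the sets $Z_t^{Q'}$ with $Q'\neq Q$. The filtration $U_t$ is not affected by the painting. All the sets are compact and semialgebraic, so there is an exact sequence of persistence modules
$$\Hg_j(U_t\cap Z^Q_t)\to\Hg_j(U_t)\oplus\Hg_j(Z^Q_t)\to\Hg_j(Z_t(F))\to\Hg_{j-1}(U_t\cap Z_t^Q).$$
The filtrations $Z_t^Q$ and $U_t\cap Z_t^Q$ involve only the $3^n$ cubes which meet $Q$. They have $O(1)$ intervals by Lemma~\ref{lem:hardt}. By \eqref{eq:exact}, the number $\beta_j(F)$ is within $O(1)$ of $\beta(\Hg_j(U_t))$ both before and after the painting.

(ii) Let $c$ and $c'$ be the old and new values of $\Phi$ on $B$, and let $F'$ be the new mosaic. If $c'\leq t<c$, then $Z_t(F')$ is the disjoint union of $Z_t(F)$ and $B$. If $c\leq t<c'$, then $Z_t(F)$ is obtained from $Z_t(F')$ by attaching the $n$-cell $B$. For all other $t$ the two sets agree. As $1\leq j\leq n-2$, the inclusion of one filtration in the other induces an isomorphism on $\Hg_j$.
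\end{proof}

We call a painting as in (ii) \emph{free}.

\subsection{Comparison without the uniform norm}
\begin{definition}
A mosaic $F$ \emph{follows $s$ within $\eta$} if for each of its cubes $Q$ and each $x\in Q$ there is an open ball $B$ centred at $x$ with
$$\|\nabla s\|_{L^n(B)}\leq\eta\qquad\text{and}\qquad|F_Q(x)-\avg_Bs|\leq\eta.$$
\end{definition}

The next result takes the place of bottleneck stability. Its first step is a form of Loewner's lower bound for the conformal capacity between two continua \cite{loewner}.

\begin{prop}\label{prop:compare}
If $F$ follows $s$ within $\eta>0$, then $N_j(f,C\eta)\leq\beta_j(F)$, where $C$ depends only on $n$ and $l$.
\end{prop}
\begin{proof}
Let $\gamma$ be a large constant multiple of $\eta$. The function $f$ is smooth where it is nonzero. By Sard's theorem we can choose $t_0$ so that every $t_i=t_0+i\gamma$, $i\in\Z$, is a nonzero regular value. The sets $K_i=\{f\leq t_i\}$ and $L_i=\{f\geq t_i\}$ are then compact manifolds with boundary in $S^n$.

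We measure distances in $\R^n$. Call a connected set $\Gamma$ \emph{small} if it is bounded and the points within $2\diam\Gamma$ of it all lie in one ball of energy at most $\eta$. Let $K_i^*$ and $L_i^*$ be the unions of those components of $K_i$ and $L_i$ which are not small. A connected subset of a small set is small, so $K_i^*\subset K_{i+1}^*$ and $L_{i+1}^*\subset L_i^*$.

\emph{Step 1. Let $\Gamma$ be a component of $K_i$ and $\Gamma'$ a component of $L_{i+1}$. If one of them is small, then $\Hg_j(\Gamma)\to\Hg_j(S^n\setminus\Gamma')$ is zero.}

Let $x\in\Gamma$ and $x'\in\Gamma'$ realize the distance $\sigma>0$ between the two sets. If either set has diameter less than $\sigma$, then a round sphere separates them. In this case $\Gamma$ lies in a contractible subset of $S^n\setminus\Gamma'$, and the map is zero because $j\geq1$.

Otherwise $\Gamma$ leaves the open ball $B(x,\sigma/2)$, and $\Gamma'$ leaves $B(x',\sigma/2)$. Let $B$ be the ball of radius $2\sigma$ about whichever of $x$ and $x'$ lies in the small set. It contains both of the previous balls and has energy at most $\eta$. By connectedness, $\Gamma$ and $\Gamma'$ meet the spheres given by Lemma~\ref{lem:sphere}. So each of them contains a point where $|s-\avg_Bs|\lesssim\eta$. As $\Phi$ is $1$-Lipschitz, this gives $\gamma\lesssim\eta$, which is false for our choice of $\gamma$.

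\emph{Step 2. With $Z_i=Z_{t_i+\gamma/2}(F)$, we have $K_i^*\subset Z_i\subset S^n\setminus L_{i+1}^*$.}

Let $\Gamma$ be a component of $K_i^*$ or of $L_{i+1}^*$. Let $Q$ be a cube of the mosaic, let $x\in\Gamma\cap Q$, and let $B=B(x,\rho)$ be the ball given by the hypothesis. Since $\Gamma$ is not small we have $3\diam\Gamma\geq\rho$, so $\Gamma$ leaves $B(x,\rho/6)$. By Lemma~\ref{lem:sphere} there is a point $y\in\Gamma$ with $|s(y)-\avg_Bs|\lesssim\eta$. Therefore $|\Phi(F_Q(x))-f(y)|<\gamma/2$, which gives both inclusions on $\R^n$. They also hold at $\infty$, since $f$ and the mosaic both vanish near that point.

\emph{Step 3.} Consider the modules, indexed by $i\in\Z$,
$$W_i=\im\left(\Hg_j(K_i)\to\Hg_j(S^n\setminus L_{i+1})\right),\qquad W_i^*=\im\left(\Hg_j(K_i^*)\to\Hg_j(S^n\setminus L^*_{i+1})\right).$$
We have $\Hg_j(S^n)=\Hg_{j+1}(S^n)=0$. By the Mayer--Vietoris sequence, the inclusions identify $\Hg_j(S^n\setminus L_{i+1})$ with the direct sum of the groups $\Hg_j(S^n\setminus\Gamma')$ over the components $\Gamma'$ of $L_{i+1}$. The same holds for $L_{i+1}^*$. The map defining $W_i$ is thus a block matrix with one block for each pair $(\Gamma,\Gamma')$. By Step 1, the rows and columns of the small components are zero. Hence the inclusions $S^n\setminus L_{i+1}\subset S^n\setminus L_{i+1}^*$ induce an isomorphism of modules $W\to W^*$. By Step 2, $W^*$ is a quotient of a submodule of $\Hg_j(Z_i)$. So $\beta(W)\leq\beta_j(F)$.

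Finally, $S^n\setminus L_{i+1}$ is the interior of $K_{i+1}$, so $W_i$ is isomorphic to the image of $\Hg_j(K_i)\to\Hg_j(K_{i+1})$. Its intervals correspond to the bars of $f$ which contain two consecutive levels $t_i$. Every bar longer than $2\gamma$ does so, and we conclude that $N_j(f,2\gamma)\leq\beta(W)$.
\end{proof}

\subsection{Construction of the mosaic}
In this subsection we assume that $A=\|D^ks\|_p\geq1$, and we set
$$L=\lceil\log_2(2A)\rceil,\qquad\tau=L^{1-p}.$$
Distances between points are now measured in the maximum norm $|\cdot|_\infty$. For a dyadic cube $Q$, let $Q^*$ be the cube of points within $10\ell(Q)$ of $Q$, and let $\widehat Q$ be the parent of $Q$. Note that $Q^*\subset\widehat Q^*$.

Let $u(x)$ be the supremum of the averages of $|D^ks|$ over all axis-parallel cubes containing $x$, and let $\nu$ be the measure $u^p\,dx$. As $p>1$, the maximal theorem gives $\nu(\R^n)\lesssim A^p$. Put $a(Q)=\ell(Q)^k\inf_{Q^*}u$. Since $kp=n$,
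\begin{equation}\label{eq:a}
a(Q)^p\leq\nu(E)\qquad\text{for every } E\subset Q^*\text{ of volume at least }\ell(Q)^n.
\end{equation}
Let $P_Q$ be the polynomial map of degree less than $k$ such that every derivative of $s-P_Q$ of order less than $k$ has mean zero on $Q^*$. Put $b(Q)=\ell(Q)\sup_{Q^*}|\nabla P_Q|$. The averages of $|D^ks|$ over $Q^*$ and over $\widehat Q^*$ are both at most $\inf_{Q^*}u$. The Poincar\'e inequality and the equivalence of norms on polynomials therefore give
\begin{equation}\label{eq:poly}
\avg_{Q^*}|s-P_Q|\lesssim a(Q),\qquad\sup_{Q^*}|P_Q-P_{\widehat Q}|\lesssim a(Q),\qquad b(Q)\leq\tfrac12b(\widehat Q)+Ca(Q).
\end{equation}
The Sobolev--Poincar\'e inequality gives $\|\nabla(s-P_Q)\|_{L^n(Q^*)}\lesssim\|D^ks\|_{L^p(Q^*)}$. Together with $\|\nabla s\|_n\lesssim A$, this shows that
\begin{equation}\label{eq:energy}
\|\nabla s\|_{L^n(Q^*)}\lesssim b(Q)+\nu(Q^*)^{1/p}\qquad\text{and}\qquad b(Q)\lesssim A.
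\end{equation}

We record where $\nu$ lives by a finite set of points. The following lemma uses an adaptive dyadic partition, in the spirit of \cite{birman,cdpx}. Its proof is in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:net}
There is a nonempty set $X\subset\R^n$ with $\#X\lesssim A^p/\tau$ and the following property. For all $x\in\R^n$ and $0\leq r<R$, if $X$ misses $\{y\mid r\leq|y-x|_\infty\leq2R\}$, then $\nu(\{y\mid r\leq|y-x|_\infty\leq R\})\lesssim\tau$.
\end{lemma}

\begin{definition}
A dyadic cube $Q$ is \emph{busy} if $X\cap Q^*$ contains two points at distance at least $\ell(Q)/2$. Otherwise it is \emph{calm}.
\end{definition}

Choose sets $Y_g\subset Y_{g+1}\subset X$, for $g\in\Z$, so that $Y_g$ is a maximal subset of $X$ with mutual distances at least $2^{-g}$. For very negative $g$ it is a single point $y_0$. The next lemma is the usual count for such hierarchies of nets, see for example \cite{nets}.

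\begin{lemma}\label{lem:busy}
The number of busy cubes is $O(\#X)$.
\end{lemma}
\begin{proof}
Let $Q$ be busy, of generation $g$ and side $\ell$. The two points in the definition are at distance less than $\ell/4$ from two distinct points of $Y_{g+2}$. These are less than $2^5\ell$ apart, so they are not both in $Y_{g-5}$. Thus some point of $Y_{g+2}\setminus Y_{g-5}$ lies within $11\ell$ of $Q$. A given point of $X$ plays this role in at most seven generations, and for $O(1)$ cubes in each.
\end{proof}

\begin{lemma}\label{lem:calm}
Let $Q_1\supset\dots\supset Q_m$ be calm cubes of consecutive generations. Then $\sum_ia(Q_i)^p\lesssim\tau$. If $m\geq L$, then $b(Q_m)\lesssim1$.
\end{lemma}
\begin{proof}
Fix $x\in Q_m$ and write $\ell_i=\ell(Q_i)$. By \eqref{eq:a}, $a(Q_i)^p$ is at most the measure of the shell $\{\ell_i\leq|y-x|_\infty\leq2\ell_i\}$. These shells are disjoint up to null sets. Let $h$ be the last index for which $Q_h^*$ contains a point $x_0$ of $X$, and let $h=0$ if there is none.

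If $h<m$, then $X$ misses $\{|y-x|_\infty\leq10\ell_{h+1}\}$. By Lemma~\ref{lem:net}, the indices $i>h$ contribute $O(\tau)$ in total.

Suppose that $1\leq i\leq h-5$. Since $Q_i$ is calm, each $y\in X\cap Q_i^*$ satisfies
$$|y-x|_\infty\leq|y-x_0|_\infty+|x_0-x|_\infty<\ell_i/2+11\ell_h<\ell_i.$$
So $X$ misses $\{\ell_i\leq|y-x|_\infty\leq10\ell_i\}$ for each such $i$, and hence it misses $\{\ell_{h-5}\leq|y-x|_\infty\leq10\ell_1\}$. By Lemma~\ref{lem:net} again, these indices contribute $O(\tau)$ in total.

At most five indices remain. For each of them, the two cubes of radius $2\ell_i$ about $x\pm4\ell_ie_1$ lie in $Q_i^*$ and are $4\ell_i$ apart, so one of them misses $X$. The concentric cube of radius $\ell_i$ has measure $O(\tau)$, and \eqref{eq:a} gives $a(Q_i)^p\lesssim\tau$.

In particular every $a(Q_i)$ is $O(1)$. If $m\geq L$, we apply the last inequality of \eqref{eq:poly} $L$ times and use \eqref{eq:energy} to get $b(Q_m)\lesssim2^{-L}A+1\lesssim1$.
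\end{proof}

The lemma bounds a sum of $p$-th powers, whereas the drift of the polynomials is governed by $\sum_ia(Q_i)$. The drift can therefore be large along a long chain of calm cubes. Over $O(L)$ generations, however, H\"older's inequality shows that it is $O(1)$, as in the logarithmic inequality of Brezis and Wainger \cite{brezis}. After $L$ calm generations the polynomials are almost constant, so any further drift can be tracked by free paintings.

\begin{prop}\label{prop:mosaic}
There is a mosaic $F$ which follows $s$ within $O(1)$ and has $\beta_j(F)\lesssim A^pL^{p-1}$.
\end{prop}
\begin{proof}
Choose multiples $g_0<G$ of $L$ so that every busy cube has generation strictly between them. We take $g_0$ so negative that $Y_{g_0}=\{y_0\}$ and the support of $s$ lies within $2^{-g_0}$ of $y_0$. We take $G$ so large that $|s-P_Q|\leq1$ on each cube $Q$ of generation $G$.

For $y\in Y_g$, let $B_g(y)$ be the box formed by the cubes of generation $g$ at distance at most $2\cdot2^{-g}$ from $y$. It lies within $3\cdot2^{-g}$ of $y$. Say that $y$ is \emph{quiet at $g$} if there is no busy cube $Q$ of generation in $[g-L,g]$ with $y\in Q^*$. In that case, a cube of generation $g$ containing $y$ is calm, so all other points of $Y_g$ are further than $10\cdot2^{-g}$ from $y$.

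We start from the zero mosaic and perform the following round for $g=g_0,\dots,G$ in turn.
\begin{enumerate}
\item Paint each busy cube $Q$ of generation $g$ with $P_Q$.
\item If $L$ divides $g$, do the following for each $y\in Y_g$. If $y$ is quiet at $g$, paint $B_g(y)$ with the constant $\avg_{B_g(y)}s$. If not, paint each cube $Q$ of $B_g(y)$ with $P_Q$.
\end{enumerate}
Let $F$ be the resulting mosaic of generation $G$.

\emph{Counting the bars.} We claim that the painting of $B_g(y)$ is free if $g>g_0$, $y\in Y_{g-L}$, and $y$ is quiet at both $g-L$ and $g$. The cubes of generation $g$ which meet $B_g(y)$ lie in the set $U$ of points within $4\cdot2^{-g}$ of $y$. This set is contained in $B_{g-L}(y)$, which carries a single constant at the end of round $g-L$. Since $y$ is quiet at $g$, the set $U$ meets no busy cube of generation in $(g-L,g]$ and no other box of round $g$. This proves the claim.

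So if the painting of $B_g(y)$ is not free, one of three things happens. The first is that $g=g_0$, which occurs once. The second is that $y\notin Y_{g-2L}$, which occurs at most twice for each $y\in X$. The third is that $y\in Y_{g-2L}\cap Q^*$ for a busy cube $Q$ of generation in $[g-2L,g]$. For a given $Q$ there are at most three such values of $g$, and for each of them there are $O(1)$ points $y$, because points of $Y_{g-2L}$ are at least $\ell(Q)$ apart. Each box has $O(1)$ cubes. By Lemmas~\ref{lem:paint} and~\ref{lem:busy},
$$\beta_j(F)\lesssim\#X\lesssim A^pL^{p-1}.$$

\emph{The mosaic follows $s$.} Whenever a cube $Q$ is painted, its new polynomial is within $O(1)$ of $P_Q$ on $Q$. We only need to check this when $Q\subset B_g(y)$ and $y$ is quiet at $g$. In that case $B_g(y)\subset Q^*$, so $Q$ and its $L$ nearest ancestors are calm. By Lemma~\ref{lem:calm}, both $a(Q)$ and $b(Q)$ are $O(1)$. So $P_Q$ has oscillation $O(1)$ on $Q^*$, and by \eqref{eq:poly} its average over $B_g(y)$ is within $O(1)$ of that of $s$.

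Now fix a cube $Q_G$ of generation $G$ and a point $x\in Q_G$. Extend $Q_G$ to a nested sequence of cubes $Q_g$ containing $x$, one in each generation. If none of these is ever painted, then $Q_{g_0}$ is not in $B_{g_0}(y_0)$. So $s$ vanishes near $x$ and $F_{Q_G}=0$, and any sufficiently small ball about $x$ will do. Otherwise let $h$ be the last generation in which $Q_h$ is painted, so that
$$|F_{Q_G}(x)-P_{Q_h}(x)|\lesssim1.$$
If $h=G$, then $|F_{Q_G}(x)-s(x)|\lesssim1$, and again any sufficiently small ball will do.

Suppose that $h<G$. Every $Q_g$ with $g>h$ is calm, since all busy cubes are painted. Let $g'\leq G$ be the first multiple of $L$ greater than $h$. The cube $Q_{g'}$ is not painted, so it is further than $2\cdot2^{-g'}$ from $Y_{g'}$, and hence further than $2^{-g'}$ from $X$. Put $Q=Q_{g'+L+4}$. Then $Q^*$ lies within $2^{-g'}/2$ of $x$, and Lemma~\ref{lem:net} gives $\nu(Q^*)\lesssim\tau\leq1$. By Lemma~\ref{lem:calm}, both $a(Q)$ and $b(Q)$ are $O(1)$.

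Let $B\subset Q^*$ be the Euclidean ball of radius $\ell(Q)$ about $x$. Its energy is $O(1)$ by \eqref{eq:energy}, and $|\avg_Bs-P_Q(x)|\lesssim a(Q)+b(Q)\lesssim1$ by \eqref{eq:poly}. Finally, \eqref{eq:poly}, H\"older's inequality and Lemma~\ref{lem:calm} give
$$|P_Q(x)-P_{Q_h}(x)|\lesssim\sum_{g=h+1}^{g'+L+4}a(Q_g)\lesssim(2L+4)^{1-1/p}\,\tau^{1/p}\lesssim1.$$
Hence $|F_{Q_G}(x)-\avg_Bs|\lesssim1$, as required.
\end{proof}

We can now prove the upper bound in Theorem~\ref{thm:main}.

\begin{theorem}[Critical Sobolev Bound]\label{thm:upper}
Let $1\leq j\leq n-2$ and $A=\|D^ks\|_p$. For all $\delta>0$,
$$N_j(f,\delta)\lesssim(A/\delta)^p\log^{p-1}(e+A/\delta).$$
Moreover, $N_j(f,\delta)=0$ for $\delta\geq C_0A$, where $C_0$ depends only on $n$, $k$ and $l$.
\end{theorem}
\begin{proof}
If $A\leq1$, then the zero mosaic follows $s$ within $O(1)$. Indeed, every ball has energy $O(1)$, and the averages of $s$ over large balls tend to zero. The zero mosaic has no bars in degree $j$. If $A>1$, we use the mosaic of Proposition~\ref{prop:mosaic}. By Proposition~\ref{prop:compare}, there is a constant $C_0$ such that $N_j(f,C_0)$ is zero in the first case and is $O(A^p\log^{p-1}(e+A))$ in the second. As $\Phi$ is positively homogeneous, the theorem follows by applying this to $C_0s/\delta$.
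\end{proof}

\section{Consequences}\label{sec:consequences}
In this section $j$ is an intermediate degree, and constants may also depend on $q$.

\subsection{Total persistence}
\begin{corollary}\label{cor:total}
For every $q>n/k$,
$$\sum_{(b,d)\in\Dgm_j(f)}(d-b)^q\lesssim\|D^ks\|_p^q.$$
Under either hypothesis of Proposition~\ref{prop:lower}, this is false for every $0<q\leq n/k$.
\end{corollary}
\begin{proof}
The sum equals $q\int_0^\infty\delta^{q-1}N_j(f,\delta)\,d\delta$, and we apply both parts of Theorem~\ref{thm:upper}. For the functions of Proposition~\ref{prop:lower}, the sum is at least a multiple of $A^p\log^{p-1}A$.
\end{proof}

\subsection{Wasserstein stability}
The distance $W_q$ between two diagrams is the infimum, over all matchings which may use the diagonal, of the $\ell^q$ norm of the distances between matched points. Following \cite{lipschitz}, we can turn a count of bars into a stability result.

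\begin{corollary}\label{cor:wasserstein}
Let $f=\Phi\circ s$ and $f'=\Phi\circ s'$, where $\|D^ks\|_p$ and $\|D^ks'\|_p$ are at most $A$, and let $\varepsilon=\|f-f'\|_\infty>0$. For every $q>p=n/k$,
$$W_q(\Dgm_j(f),\Dgm_j(f'))^q\lesssim\varepsilon^{q-p}A^p\log^{p-1}(e+A/\varepsilon).$$
\end{corollary}
\begin{proof}
By bottleneck stability \cite{stability,structure}, there is a matching which moves each coordinate by at most $\varepsilon$. Keep the pairs which contain a bar longer than $2\varepsilon$. There are at most $N_j(f,2\varepsilon)+N_j(f',2\varepsilon)$ of them, and each contributes $O(\varepsilon^q)$. Match all other bars with the diagonal. They contribute at most
$$q\int_0^{2\varepsilon}\delta^{q-1}\left(N_j(f,\delta)+N_j(f',\delta)\right)d\delta.$$
Theorem~\ref{thm:upper} bounds both contributions as required.
\end{proof}

The logarithm is needed here as well. Take one of the examples of Proposition~\ref{prop:lower} with $j=m-1$, so that $f=|s|$, and obtain $s'$ by removing the spikes. Then $\varepsilon=2$. The map $s'$ is $H$ times a fixed smooth map, so $f'$ has $O(H)$ bars longer than $1$, by Theorem~\ref{thm:known} for $W^{n,2}(S^n)$. On the other hand, $f$ has at least $H^p\log^{p-1}H$ bars of length at least $3/2$. Hence $W_q^q\gtrsim H^p\log^{p-1}H$ for large $H$.

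\subsection{Coarse Betti numbers of nodal sets}
The coarse Betti numbers of \cite{coarse} are the ranks
$$z_j(s,\delta)=\operatorname{rk}\left(\Hg_j(\{s=0\})\to\Hg_j(\{|s|<\delta\})\right),\qquad m_j(s,\delta)=\operatorname{rk}\left(\Hg_j(\{|s|>\delta\})\to\Hg_j(\{s\neq0\})\right).$$

\begin{corollary}\label{cor:nodal}
With $A=\|D^ks\|_p$, both $z_j(s,\delta)$ and $m_j(s,\delta)$ are $O\left((A/\delta)^p\log^{p-1}(e+A/\delta)\right)$. This order is attained by $z_{n-2}$ and by $m_1$ if $k\geq3$, and also if $k=2$ and $l\geq2$.
\end{corollary}
\begin{proof}
We have $z_j(s,\delta)\leq N_j(|s|,\delta/2)$ and $m_j(s,\delta)\leq N_j(-|s|,\delta/2)$. For the lower bounds, use the construction of Proposition~\ref{prop:lower} with $m=n-1$. The spheres $\Sigma_i$ give $z_{n-2}(s,1)\geq N$, and the circles $T_i$ give $m_1(s,1)\geq N$.
\end{proof}

\appendix
\section{Proofs for Section~\ref{sec:upper}}\label{sec:appendix}
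The following consequence of Hardt's theorem is standard. It also shows that the filtrations attached to a mosaic change only finitely often.

\begin{lemma}\label{lem:hardt}
Let $E_t(c)$ be an increasing family of compact subsets of a Euclidean space, empty for very negative $t$, which depends on a vector of parameters $c$. Suppose that $\{(x,t,c)\mid x\in E_t(c)\}$ is semialgebraic. Then the number of intervals in $\Hg_*(E_t(c))$ is bounded independently of $c$.
\end{lemma}
\begin{proof}
By Hardt's theorem \cite{hardt}, the space of pairs $(t,c)$ has a finite semialgebraic partition over each part of which the family is trivial. In particular the Betti numbers of the sets $E_t(c)$ are uniformly bounded. For fixed $c$, the partition cuts the $t$-axis into a bounded number of points and open intervals.

The set $\widetilde E_t=\{(x,t')\mid t'\leq t,\ x\in E_{t'}(c)\}$ deformation retracts onto $E_t(c)\times\{t\}$. So the projections $\widetilde E_t\to E_t(c)$ are homotopy equivalences, and they commute with the inclusions. If $t<t'$ lie in the same open interval, the trivialization gives a deformation retraction of $\widetilde E_{t'}$ onto $\widetilde E_t$. The module therefore has bounded dimension and changes a bounded number of times.
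\end{proof}

In Lemma~\ref{lem:paint} we apply this after rescaling $Q$ to the unit cube, with the coefficients of the $3^n$ polynomial maps as parameters.

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Choose an axis-parallel cube $Q_0$ with $\nu(\R^n\setminus Q_0)\leq\tau$. Bisect it repeatedly in every direction until each of the smallest subcubes has measure at most $\tau$. We go through the subcubes from the smallest to the largest. The \emph{cell} of a subcube is what remains of it after removing the smaller subcubes already selected, and we select the subcube if its cell has measure greater than $\tau$. At the end we select $Q_0$ in any case.

Up to null sets, the cell of a subdivided cube is the union of the cells of its unselected children. So every cell has measure at most $2^n\tau$. The cells of the selected cubes partition $Q_0$ up to a null set, and so at most $1+\nu(\R^n)/\tau\lesssim A^p/\tau$ cubes are selected. Let $X$ be the set of their vertices.

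Let $E=\{r\leq|y-x|_\infty\leq R\}$, and suppose that $X$ misses $\{r\leq|y-x|_\infty\leq2R\}$. If a selected cube of side at most $R$ met $E$, its furthest vertex from $x$ would be at a distance between $r$ and $2R$. So every selected cube which meets $E$ has side greater than $R$. If $E$ meets $Q_0$, we can cover $E\cap Q_0$ by $O(1)$ subcubes with side in $(R/2,R]$, bisecting further if necessary. The points of $E$ in the interior of one such subcube all lie in the same cell. Hence $\nu(E)\lesssim\tau$.
\end{proof}

\end{document}
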